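\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[margin=30truemm]{geometry}
\hypersetup{colorlinks=true}

\title[Log abundant lc pairs]{A short proof of the minimal model theorem for log abundant lc pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{stepa}{Step}
\newtheorem{stepb}{Step}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hashizume and Hu on good minimal models of log abundant lc pairs. After the usual special termination, the log MMP for a suitable small perturbation of the boundary is crepant on the reduced boundary. A single finite klt MMP therefore replaces the limiting process of the earlier proofs.
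\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

All varieties are complex, and boundaries have real coefficients.

\medskip\noindent
\textbf{The theorem.}
An $\R$-Cartier divisor is \emph{abundant} over a base $Z$ when its relative invariant Iitaka dimension $\kappa_\iota$ equals its relative numerical dimension $\kappa_\sigma$. This includes the divisors that are not pseudo-effective over $Z$. On an lc pair, a divisor is \emph{log abundant} if it is abundant and remains so on the normalization $S^\nu$ of each lc center $S$. Our purpose is to reprove the following result.

\begin{thm}[{Hashizume--Hu \cite[Theorem 1.1]{HH}}]\label{main}
Suppose that each projective klt pair of dimension $n$ has a good minimal model or a Mori fiber space.

Let $(X,\Delta)$ be an lc pair and $X\to Z$ a projective morphism between normal quasi-projective varieties. If $K_X+\Delta$ is log abundant over $Z$, and
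\[
\kappa_\sigma(S^\nu/Z,(K_X+\Delta)|_{S^\nu})\le n
\]
for every lc center $S$, then $(X,\Delta)$ has a good minimal model or a Mori fiber space over $Z$.
\end{thm}

Induction on the dimension and special termination reduce Theorem \ref{main} to the next statement, in which $n$ plays no role. Here $\sigma_P$ is the asymptotic vanishing order over $Z$ (Subsection \ref{sub22}).

\begin{thm}\label{key}
Let $(X,\Delta)$ be a projective $\Q$-factorial dlt pair with a morphism to a projective variety $Z$. Suppose that $D=K_X+\Delta$ is pseudo-effective over $Z$ and that
\begin{itemize}
\item[(B1)] $D|_S$ is semi-ample over $Z$ for every component $S$ of $\rd\Delta$, and
\item[(B2)] $\sigma_P(D)=0$ for every prime divisor $P$ over $X$ whose center meets $\rd\Delta$.
\end{itemize}
If $D$ is abundant over $Z$, or if $D-t\rd\Delta$ is pseudo-effective over $Z$ for no $t>0$, then $(X,\Delta)$ has a good minimal model over $Z$.
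\end{thm}

In the main case of Theorem \ref{key}, a multiple of $D$ is equivalent to $G+H$, where $G,H\ge0$, $\Supp G=\rd\Delta$ and $(X,\Delta+H)$ is dlt. We fix one small $t>0$ and run a $(D+tH)$-MMP. It terminates, because it is also a log MMP for an abundant klt pair. On a component $S$ of $\rd\Delta$, it multiplies each log discrepancy by a factor in $[1-t,1]$. The relevant log discrepancies have gaps, so they do not move at all. Together with the length of extremal rays on $S$, this forces every step to be $D$-trivial or disjoint from $\rd\Delta$. Hence $D$ is already nef on the last model.

\medskip\noindent
\textbf{Comparison with earlier proofs.}
The proof in \cite[Section 3]{HH} takes minimal models of $D+e_iH$ for a sequence $e_i\to0$ and joins them by a log MMP with scaling. It proves termination by extracting divisors over every lc center and finding minimal models for limits of boundaries. It also rests on two earlier existence theorems for lc pairs, \cite[Proposition 3.3 and Theorem 1.5]{H1}, and on lc closures. None of these constructions or theorems is needed below.

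The closest work is Hashizume's \cite{H3}, which yields a second proof of Theorem \ref{main}. The idea of using special termination to reach (B2) is his, and so is the upper bound in \eqref{squeeze}; see \cite[Lemma 2.6]{H3}. The abundant half of Theorem \ref{key} is essentially a case of \cite[Theorem 1.5]{H3}, which is proved there with the same special log MMP as in \cite{HH}. Our contribution is the gap argument in Proposition \ref{perturb}, which removes that log MMP and its termination problem. In addition, we arrange the induction so that the hypothesis in dimension $n$ is only applied to klt pairs.

The other ideas are borrowed. The decomposition $G+H$ is used in \cite{BCHM,B2,HX1,HH}. For $D$ nef on all of $X$, the $D$-triviality of a slightly perturbed log MMP is an argument of Shokurov and Birkar \cite[Proposition 3.2]{B1}. Passing to pairs with larger discrepancies is modeled on \cite[Lemma 2.17]{HH}. The case division by the pseudo-effectivity of $D-t\rd\Delta$ comes from \cite{DHP,G2}, and Proposition \ref{horizontal} is a variant of \cite[Theorem 4.2]{Hu}. Like the earlier proofs, ours ends with the semi-ampleness of nef and log abundant log canonical divisors.

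The recent preprints \cite{O,HJL} announce good minimal models for all lc pairs with pseudo-effective log canonical divisor. This would include Theorem \ref{main}, but it passes through the non-vanishing conjecture in all dimensions. We use no result of \cite{HH,H3,O,HJL}.

\medskip\noindent
\textbf{Contents of the paper.}
Section \ref{sec2} states the known results that we need, with short proofs where we want a particular form. Theorem \ref{key} is proved in Section \ref{sec3}, and Theorem \ref{main} in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

\subsection{Notation and conventions}
We follow \cite{KM} for singularities of pairs and \cite[Section 2]{B2} for models and the log MMP with scaling. The symbol $a(P,X,\Delta)$ stands for the \emph{log} discrepancy. We write $D=K_X+\Delta$, and the birational transform of a divisor on a model $X'$ or $X_i$ carries the same prime or index. A birational map of pairs is \emph{crepant} if it preserves all log discrepancies.

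Except in Remark \ref{models} and in Step \ref{compact} of Section \ref{sec4}, varieties are projective. They come with a morphism to $Z$. \emph{Positivity, abundance, models and log MMP are taken over $Z$ unless another base is named, and curves are contracted in $Z$.} We write $\dim(V/Z)$ for the dimension of a general fiber of $V$ over its image in $Z$.

For a log resolution $g\colon W\to X$ of an lc pair, we define $\Delta^W$ by $K_W+\Delta^W=g^*D+E$, where $\Delta^W$ and $E$ are effective without common components.

An lc center $S$ of a dlt pair is normal, and adjunction gives a dlt pair $(S,\Delta_S)$ with $K_S+\Delta_S=D|_S$. Its lc centers are the lc centers of $(X,\Delta)$ strictly contained in $S$. Suppose that a birational map identifies two dlt pairs $(X,\Delta)$ and $(X',\Delta')$ near the generic points of lc centers $S$ and $S'$. Take a common resolution $p\colon W\to X$, $q\colon W\to X'$ which is an isomorphism over these points, and let $T\subset W$ be the transform of $S$. For every prime divisor $Q$ over $S$,
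\begin{equation}\label{adj}
a(Q,S',\Delta_{S'})-a(Q,S,\Delta_S)=\mult_Q(F|_T),\qquad\text{where } F=p^*D-q^*D'.
\end{equation}

\begin{lem}\label{strict}
Let $X\to Y\leftarrow X'$ be a flip or a divisorial contraction for a $\Q$-factorial dlt pair $(X,\Theta)$, with extremal ray $R$. Let $(X,\Delta)$ and its transform $(X',\Delta')$ be dlt, and let $S$ be an lc center of $(X,\Delta)$ not contained in the exceptional locus of $X\to Y$. Then $(S,\Delta_S)\dashrightarrow(S',\Delta_{S'})$ is crepant if and only if $D\cdot R=0$ or $S$ is disjoint from the exceptional locus.
\end{lem}

\begin{proof}
By the cone theorem, the divisor $F$ in \eqref{adj} is a multiple of
$F_0=p^*(K_X+\Theta)-q^*(K_{X'}+\Theta')$, and the factor is zero exactly when $D\cdot R=0$. By the negativity lemma \cite[Lemma 3.39]{KM}, $F_0$ is effective and its support is the union of the fibers of $W\to Y$ over the image of the exceptional locus. So $F_0|_T\neq0$ exactly when $S$ meets that locus.
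\end{proof}

\subsection{Dimensions and vanishing orders of divisors}\label{sub22}
In this subsection $D$ is any $\R$-Cartier divisor. The numbers $\kappa_\iota(X/Z,D)$ and $\kappa_\sigma(X/Z,D)$ are computed on a very general fiber of the Stein factorization of $X\to Z$. There, $\kappa_\iota$ is the Iitaka dimension of an effective divisor $\R$-linearly equivalent to $D$, or $-\infty$ if there is none, and $\kappa_\sigma$ is Nakayama's numerical dimension \cite[V.2.5]{N}. Both are unchanged by surjective pullback, and by adding an effective exceptional divisor to a birational pullback. For an effective divisor they depend only on the support.

\begin{rem}\label{real}
We use two facts that pass from $\Q$-divisors to $\R$-divisors by convexity.
\begin{enumerate}
\item If $\kappa_\iota(X/Z,D)\ge0$, then $D\sim_{\R,Z}M$ for some $M\ge0$. Indeed, $D$ is a convex combination of $\Q$-divisors that are $\Q$-linearly equivalent to effective divisors on a very general fiber, and semicontinuity applies to these.
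\item If $h\colon T\to Y$ is a surjective morphism of normal varieties and $h^*L$ is semi-ample, then $L$ is semi-ample. For $\Q$-divisors see \cite[1.20]{Ft}. In general $h^*L$ is equivalent to the pullback of an ample divisor on some $V$. Coming from $V$ is a rational linear condition on $L$ and ampleness is open, so $L$ is a convex combination of $\Q$-divisors with semi-ample pullback.
\end{enumerate}
\end{rem}

Let $D$ be pseudo-effective, $P$ a prime divisor on a resolution $g\colon W\to X$, and $A$ an ample divisor on $W$. Put
\[
\sigma_P(D)=\lim_{\epsilon\to0+}\inf\{\mult_PM\mid 0\le M\sim_{\R,Z}g^*D+\epsilon A\}\in[0,\infty],
\]
and let $N_\sigma(D)=\sum\sigma_P(D)P$, with $P$ running over the prime divisors on $X$. If $X\to Z$ factors through $Y$, the same construction over $Y$ gives $N_\sigma(D/Y)\le N_\sigma(D)$. The following properties are in \cite[Chapter III]{N}, and in \cite[Section 3]{LX} for the relative setting.
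\begin{itemize}
\item[(S1)] $\sigma_P$ is a homogeneous, subadditive and lower semicontinuous function of the numerical class. It is zero on nef divisors, and $\sigma_P(D)\le\mult_PD$ if $D\ge0$.
\item[(S2)] $\sigma_P(g^*D+E)=\sigma_P(D)+\mult_PE$ if $E\ge0$ is $g$-exceptional.
\item[(S3)] If $X$ is smooth and $0\le N\le N_\sigma(D)$, then $D-N$ is pseudo-effective and $N_\sigma(D-N)=N_\sigma(D)-N$.
\end{itemize}
Let $X\dashrightarrow X'$ be a birational contraction of $\Q$-factorial varieties with a common resolution $p,q$. Write $p^*D+F^-=q^*D'+F^+$, where $F^+$ and $F^-$ are effective without common components. As $F^+$ is $q$-exceptional, (S1) and (S2) give
\begin{equation}\label{plus}
F^+\le N_\sigma(p^*D).
\end{equation}

\subsection{Results on the log MMP}
From now on $D=K_X+\Delta$ again.

\begin{rem}\label{models}
Let $(X,\Delta)$ be an lc pair, projective over a quasi-projective $Z$.
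\begin{enumerate}
\item On any log resolution, take as boundary the transform of $\Delta$ plus the reduced exceptional divisor. A log MMP over $X$ then ends with a crepant $\Q$-factorial dlt model, called a \emph{dlt blow-up}. It contracts no divisor of log discrepancy zero for $(X,\Delta)$ \cite[Corollary 3.6]{B2}.
\item Let $g\colon W\to X$ be projective and birational, and let $(W,\Gamma)$ be lc with $K_W+\Gamma-g^*D$ effective and exceptional. Then $(X,\Delta)$ has a good minimal model if and only if $(W,\Gamma)$ has one \cite[Lemma 2.15]{H1}. Through a common resolution, the same holds for birational contractions that do not decrease log discrepancies.
\item A weak lc model with semi-ample log canonical divisor yields a good minimal model. If a good minimal model exists, then $D$ is abundant, and $D$ is semi-ample if it is nef \cite[Remark 2.7 and Corollary 3.7]{B2}.
\end{enumerate}
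\end{rem}

\begin{thm}\label{mmp}
Let $(X,\Delta)$ be an lc pair. In a log MMP with scaling, let $\lambda_i$ denote the successive nef thresholds.
\begin{enumerate}
\item {\rm(\cite{BCHM}, \cite[Theorem 4.1]{B2})} If $(X,\Delta)$ is $\Q$-factorial dlt, a log MMP with scaling of an ample divisor terminates or has $\lambda_i\to0$. It ends with a Mori fiber space if $D$ is not pseudo-effective.
\item {\rm(\cite[Theorem 4.1]{B2})} If $(X,\Delta)$ has a log minimal model, there is no infinite $D$-MMP with scaling such that $\lambda_i\to0$.
\item {\rm(\cite[Theorem 1.1]{F2})} Each $D$-negative extremal ray contains a curve $C$ with $D\cdot C\ge-2\dim X$.
\item {\rm(\cite{FG2,HX2}; \cite[Lemma 3.4]{H2} for real coefficients)} If $D$ is nef and log abundant, then it is semi-ample.
\end{enumerate}
\end{thm}

\begin{thm}\label{fib}
Let $(X,\Delta)$ be an lc pair.
\begin{enumerate}
\item {\rm(Iitaka fibration; \cite[V.4.2]{N}, \cite[Section 3]{F3})} Let $D$ be pseudo-effective and abundant. There is $V\to Z$ with $\dim(V/Z)=\kappa_\sigma(X/Z,D)$ such that every sufficiently high log resolution $g\colon W\to X$ has a contraction $f\colon W\to V$ with
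\[
\kappa_\sigma(W/V,K_W+\Delta^W)=0\quad\text{and}\quad g^*D\sim_{\R,Z}f^*A+B,
\]
where $A$ is ample and $B\ge0$.
\end{enumerate}
Now let $(X,\Delta)$ be klt, and let $f\colon X\to V$ be a contraction.
\begin{enumerate}\setcounter{enumi}{1}
\item {\rm(\cite[V.4.9]{N}, \cite{G1})} If $\kappa_\sigma(X/V,D)=0$, then $\kappa_\iota(X/V,D)=0$.
\item {\rm(\cite{A}, \cite[Theorem 3.1]{FG1})} If $D\sim_{\R,V}0$, then $D\sim_\R f^*(K_V+\Delta_V)$ for a klt pair $(V,\Delta_V)$.
\item {\rm(\cite[Theorem 2.1, Proposition 4.4 and Remark 4.5]{AK})} There are birational morphisms $g\colon X'\to X$ and $V'\to V$ such that $V'$ is smooth, $f$ induces an equidimensional contraction $X'\to V'$, and $K_{X'}+\Gamma-g^*D$ is effective and exceptional for a klt pair $(X',\Gamma)$.
\end{enumerate}
\end{thm}

In (4), $X'$ is toroidal with quotient singularities, and $\Gamma$ is the transform of $\Delta$ plus the exceptional divisors with coefficients close to one.

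The remaining four lemmas of this section are known in substance. The first is special termination.

\begin{lem}[{cf.~\cite{F1}, \cite[Remark 2.10]{B2}}]\label{special}
Let $(X,\Delta)$ be $\Q$-factorial dlt with $D$ pseudo-effective, and let $(X_i,\Delta_i)$ be the pairs in a $D$-MMP with scaling of an ample divisor $A$. Suppose that, for every lc center $S$ of every $(X_i,\Delta_i)$, the pair $(S,\Delta_S)$ has a good minimal model if $K_S+\Delta_S$ is pseudo-effective. Then some $(X_m,\Delta_m)$ satisfies {\rm(B1)} and {\rm(B2)}.
\end{lem}

\begin{proof}
If the log MMP stops, take the last pair. Otherwise $\lambda_i\to0$. For $m$ large, the steps with $i\ge m$ are flips $X_i\to Y_i\leftarrow X_{i+1}$ whose flipping loci contain no lc center. Fix an lc center $S_m$, with transforms $S_i$. We show by induction on its dimension that the flipping loci eventually avoid it.

After increasing $m$, they avoid all smaller lc centers. By \cite[proof of Theorem 4.2.1]{F1}, we may then assume that $S_i\dashrightarrow S_{i+1}$ is small and takes $\Delta_{S_i}$ to $\Delta_{S_{i+1}}$. Thus $(S_{i+1},\Delta_{S_{i+1}})$ is the lc model of $(S_i,\Delta_{S_i})$ over $Y_i$. Start from a dlt blow-up of $(S_m,\Delta_{S_m})$ and run terminating log MMP over $Y_m$, $Y_{m+1}$, and so on. Together they form a log MMP with scaling of the pullback of $A_m$, whose steps over $Y_i$ have nef threshold $\lambda_i$ \cite[Remarks 2.9 and 2.10]{B2}. Each $(D_m+\lambda_iA_m)|_{S_m}$ is pseudo-effective, since on a common resolution it dominates the nef divisor $(D_i+\lambda_iA_i)|_{S_i}$. So $(S_m,\Delta_{S_m})$ has a good minimal model, and the lifted log MMP is finite by Theorem \ref{mmp} (2). Hence $S_i\dashrightarrow S_{i+1}$ is crepant for $i\gg0$, and Lemma \ref{strict} completes the induction.

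We may now assume that every $X_m\dashrightarrow X_i$ is an isomorphism near $\rd{\Delta_m}$. Then $D_m+\lambda_iA_m$ is nef on $\rd{\Delta_m}$, and $\sigma_P(D_m+\lambda_iA_m)=0$ whenever the center of $P$ meets $\rd{\Delta_m}$. Let $i\to\infty$, and use (S1) and Remark \ref{models} (3).
\end{proof}

\begin{lem}[{cf.~\cite[Lemma 3.1]{G2}}]\label{acc}
Let $(X,\Delta)$ be $\Q$-factorial dlt. Suppose that $D$ is pseudo-effective and that $D-t\rd\Delta$ is not, for every $t>0$. Then there are a birational contraction $X\dashrightarrow X'$ with $X'$ $\Q$-factorial and a contraction $X'\to Y$ over $Z$ such that $D'\sim_{\R,Y}0$ and a component of $\rd{\Delta'}$ dominates $Y$.
\end{lem}

\begin{proof}
For small $t>0$, a $(D-t\rd\Delta)$-MMP ends with a Mori fiber space $X'\to Y$. As $D'$ is pseudo-effective, $\rd{\Delta'}$ is ample over $Y$ and $D'-s\rd{\Delta'}\sim_{\R,Y}0$ for some $s\in[0,t)$. If $t$ is small enough, $(X',\Delta')$ is lc by the ACC for lc thresholds \cite[Theorem 1.1]{HMX}. Suppose that $s>0$ for a sequence $t\to0$. The general fibers then give numerically trivial lc pairs of bounded dimension whose coefficients form an infinite DCC set. This contradicts \cite[Theorem 1.5]{HMX}.
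\end{proof}

Let $f\colon W\to Y$ be a contraction of normal varieties over $Z$. We call an effective $\R$-Cartier divisor $N$ on $W$ \emph{rigid over $Y$} if $\kappa_\sigma(W/Y,N)=0$ and every prime divisor on $Y$ is the image of a prime divisor that is not a component of $N$. This property is preserved by pullback to higher models of $W$.

\begin{lem}[{cf.~\cite{GL}, \cite[Theorem 1.1]{BH}}]\label{rigid}
Let $f\colon W\to Y$ be as above.
\begin{enumerate}
\item Suppose that $f$ is equidimensional and $Y$ is smooth. If $B$ is $\R$-Cartier and $\kappa_\iota(W/Y,B)=\kappa_\sigma(W/Y,B)=0$, then $B\sim_\R f^*L+N$ with $N$ rigid over $Y$.
\item If $W$ is smooth and $N$ is rigid over $Y$, then $N_\sigma(N/Y)=N$.
\item Let $(X,\Delta)$ be lc and $g\colon W\to X$ birational. If $g^*D\sim_\R f^*L+N$ with $L$ semi-ample and $N$ rigid over $Y$, then $(X,\Delta)$ has a good minimal model.
\end{enumerate}
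\end{lem}

\begin{proof}
(1) Take an effective divisor $\R$-linearly equivalent to $B$ over $Y$. For each prime divisor $Q$ on $Y$, subtract the largest multiple of $f^*Q$ that keeps it effective. The result is rigid because all components of $f^*Q$ dominate $Q$.

(2) By (S1) and (S3), $B=N-N_\sigma(N/Y)$ is effective and is a limit of divisors movable over $Y$. On a very general fiber it has $N_\sigma=0$ and $\kappa_\sigma=0$, so it vanishes there \cite[V.1.12]{N}. Thus $B$ is very exceptional over $Y$, and $B=0$ by Shokurov's negativity lemma \cite[Lemma 3.3]{B2}.

(3) Take $g$ to be a log resolution and replace $(X,\Delta)$ by $(W,\Delta^W)$. By (2) and (S2), we now have $D\sim_\R M+N$ with $M$ semi-ample and $0\le N\le N_\sigma(D)$. Let $X\to V$ be the contraction defined by $M$, and run a $D$-MMP over $V$ with scaling of an ample divisor $A$. By Theorem \ref{mmp} (3), there is $\alpha>0$ such that $D_i+\lambda_iA_i+\alpha M_i$ is nef over $Z$ for all $i$. Let $X'$ be the last model or, if the log MMP is infinite, a model after which only flips occur. Letting $\lambda_i\to0$ gives $N_\sigma(D'+\alpha M')=0$. Also $N'\le N_\sigma(D')$ by (S2). Hence
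\[
(1+\alpha)N'\le N_\sigma\bigl((1+\alpha)D'\bigr)\le N_\sigma(D'+\alpha M')+\alpha N'=\alpha N'.
\]
So $N'=0$, and $D'\sim_\R M'$ is semi-ample.
\end{proof}

\begin{lem}[{The klt case; cf.~\cite{L,GL}}]\label{klt}
Let $(X,\Delta)$ be klt with $D$ pseudo-effective.
\begin{enumerate}
\item If $D$ is abundant, then $(X,\Delta)$ has a good minimal model.
\item Assume the hypothesis of Theorem \ref{main} on klt pairs of dimension $n$. If there is a contraction $X\to V$ over $Z$ with $\kappa_\sigma(X/V,D)=0$ and $\dim(V/Z)\le n$, then $D$ is abundant.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), pass to a log resolution and let $X\to V$ be the Iitaka fibration. Then $\kappa_\sigma(X/V,D)=0$ in both cases. By Theorem \ref{fib} (4) and (2), we may assume that $X\to V$ is equidimensional, $V$ is smooth, and $\kappa_\iota(X/V,D)=0$. Lemma \ref{rigid} (1) and (3), with $V$ as the base, give a good minimal model over $V$. It is klt, and its log canonical divisor defines a contraction onto a birational model of $V$. After replacing $X\to V$ by this contraction, Theorem \ref{fib} (3) shows that $D$ is $\R$-linearly equivalent to the pullback of $K_V+\Delta_V$, with $(V,\Delta_V)$ klt.

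In (1), $K_V+\Delta_V$ is big, so $(V,\Delta_V)$ has a good minimal model $(Y,\Delta_Y)$ by \cite{BCHM}. A high resolution $g\colon W\to X$ has a contraction $f\colon W\to Y$ with $g^*D\sim_\R f^*(K_Y+\Delta_Y)+N$, where $N\ge0$ has image of codimension at least two. Lemma \ref{rigid} (3) applies.

In (2), projective klt pairs of dimension at most $n$ have abundant log canonical divisors, as one sees by taking products with abelian varieties. This applies to the very general fibers of $(V,\Delta_V)$ over $Z$. So $K_V+\Delta_V$ and $D$ are abundant.
\end{proof}

\section{Proof of Theorem \ref{key}}\label{sec3}

In this section $(X,\Delta)$ is $\Q$-factorial dlt, $D$ is pseudo-effective, and (B1) and (B2) hold. We treat two situations and then check that they cover the theorem.

\begin{prop}\label{perturb}
If $D$ is abundant and $D\sim_{\R,Z}M\ge0$ with $\Supp M\supset\rd\Delta$, then $(X,\Delta)$ has a good minimal model.
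\end{prop}

\begin{proof}
The letter $S$ always denotes a component of $\rd\Delta$.

\begin{stepa}
We arrange that there are $e>0$ and divisors $G,H\ge0$ with
\[
eD\sim_{\R,Z}G+H,\qquad \Supp G=\rd\Delta,\qquad (X,\Delta+H)\text{ dlt}.
\]
Take a log resolution $W$ of $(X,\Delta+M)$, with the boundary $\Gamma$ of Remark \ref{models} (1). Let $B$ be the transform on $W$ of the part of $M$ not supported in $\rd\Delta$. For small $e>0$, the pair $(W,\Gamma+eB)$ is dlt, and the finite log MMP from $(W,\Gamma)$ to a dlt blow-up is also a $(K_W+\Gamma+eB)$-MMP. The reduced boundary of the dlt blow-up maps into $\rd\Delta$, so all our hypotheses pass to it. Replace $X$ by it and $M$ by its pullback. Then let $H$ be the transform of $eB$, and put $G=eM-H$.
\end{stepa}

\begin{stepa}
We choose the size $t$ of the perturbation.

By (B1), each $D|_S$ is equivalent to the pullback of an ample divisor under a contraction $S\to V_S$. Fix $c>0$ such that these ample divisors have degree at least $c$ on every curve.

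Let $\mathcal A$ be the set of those log discrepancies of the pairs $(S,\Delta_S)$ that are at most $2$. It is finite, because each $(S,\Delta_S)$ is a convex combination of finitely many lc pairs with rational coefficients. Let $b_1,\dots,b_r$ be the coefficients of $\Delta$, and let $\mathcal B$ be the set of non-negative numbers of the form
\[
\frac{1-\sum k_ib_i}{m},\qquad k_i\in\mathbb Z_{\ge0},\quad m\in\mathbb Z_{>0}.
\]
Only finitely many elements of $\mathcal B$ exceed any given positive number. We can therefore fix $t\in(0,\frac12)$ such that
\begin{itemize}
\item[(a)] $(X,\Delta-t'G)$ is klt, where $t'=t/(1+te)$,
\item[(b)] $(1-t)c>2t\dim X$, and
\item[(c)] no $a\in\mathcal A$ and $b\in\mathcal B$ satisfy $(1-t)a\le b<a$.
\end{itemize}
The divisor $D-t'G$ is equivalent to an effective divisor with the same support as $G+H$, so it is abundant. By Lemma \ref{klt} (1) and Theorem \ref{mmp}, there is a finite $(D-t'G)$-MMP
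\[
X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_l
\]
with $D_l-t'G_l$ nef. Since $D+tH\sim_{\R,Z}(1+te)(D-t'G)$, it is also a $(D+tH)$-MMP. In particular $(X_j,\Delta_j+tH_j)$ and $(X_j,\Delta_j)$ are dlt.
\end{stepa}

\begin{stepa}\label{gap}
We show that no $S$ is contracted, and that
\begin{equation}\label{equal}
a(Q,S_j,\Delta_{S_j})=a(Q,S,\Delta_S)\quad\text{for every prime divisor $Q$ on $S_j$.}
\end{equation}
On a common resolution of $X$ and $X_j$, write $p^*D-q^*D_j=F^+-F^-$. By \eqref{plus} and (B2), $F^+$ is disjoint from $p^{-1}(S)$. If $S$ were contracted, then $a(S,X_j,\Delta_j)\ge a(S,X_j,\Delta_j+tH_j)>0$, and its transform would be a component of $F^+$. So $S$ survives. For every prime divisor $Q$ over $S$ we now have
\begin{equation}\label{squeeze}
\begin{split}
(1-t)\,a(Q,S,\Delta_S)&\le a(Q,S,\Delta_S+tH|_S)\le a(Q,S_j,\Delta_{S_j}+tH_j|_{S_j})\\
&\le a(Q,S_j,\Delta_{S_j})\le a(Q,S,\Delta_S).
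\end{split}
\end{equation}
The first inequality holds because $(S,\Delta_S+H|_S)$ is lc. The second is \eqref{adj} for the $(D+tH)$-MMP, and the third follows from $H_j|_{S_j}\ge0$. The last is \eqref{adj} for $D$, as $F^+$ misses the transform of $S$.

If $Q$ is a divisor on $S_j$, then $a(Q,S_j,\Delta_{S_j})\in\mathcal B$ by the formula for the different \cite[Chapter 16]{K}. This number is at most $1$, so $a(Q,S,\Delta_S)\in\mathcal A$ by \eqref{squeeze}. Now (c) gives \eqref{equal}.
\end{stepa}

\begin{stepa}\label{crepant}
We prove by induction on $j$ that $(X_j,\Delta_j+H_j)$ is lc and that every map $(S,\Delta_S)\dashrightarrow(S_j,\Delta_{S_j})$ is crepant. Assume this for some $j<l$, and let $X_j\to Y$ be the next contraction, with extremal ray $R$.

\begin{claim*}
Either $D_j\cdot R=0$, or the exceptional locus of $X_j\to Y$ misses $\rd{\Delta_j}$.
\end{claim*}

Suppose that $D_j\cdot R\ne0$, and fix $S$. By crepancy and the rigidity lemma, $S_j\dashrightarrow V_S$ is a morphism, and $D_j|_{S_j}$ is equivalent to the pullback of the same ample divisor as $D|_S$. So every curve $C\subset S_j$ in $R$ has $D_j\cdot C\ge c$. If such curves exist, Theorem \ref{mmp} (3) for the lc pair $(S_j,\Delta_{S_j}+H_j|_{S_j})$ over $Y$ lets us choose one with $(D_j+H_j)\cdot C\ge-2\dim X$. Then
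\[
0>(D_j+tH_j)\cdot C=(1-t)D_j\cdot C+t(D_j+H_j)\cdot C\ge(1-t)c-2t\dim X,
\]
contrary to (b).

Hence $S_j\to Y$ is finite, and $S_j$ is the normalization of its image. The normal variety $S_{j+1}$ has the same image, so $S_{j+1}\dashrightarrow S_j$ is a morphism. By \eqref{equal} for $j+1$ and the induction hypothesis, the two pairs have the same log discrepancy at every prime divisor on $S_{j+1}$. So this morphism is crepant. By Lemma \ref{strict}, $S_j$ misses the exceptional locus, and the claim follows.

In the first case of the claim, $H_j\cdot R<0$. In the second, $G_j\cdot R=0$, so $H_j\cdot R=eD_j\cdot R<0$. Either way $D_j\cdot R\le0$ and $(D_j+H_j)\cdot R<0$. Therefore $(X_{j+1},\Delta_{j+1}+H_{j+1})$ is lc. By the claim and Lemma \ref{strict}, every $S_j\dashrightarrow S_{j+1}$ is crepant. This completes the induction.
\end{stepa}

\begin{stepa}
By Step \ref{crepant}, $D_l$ is semi-ample on each component of $\rd{\Delta_l}$. A curve $C$ not contained in $\rd{\Delta_l}$ has $D_l\cdot C\ge t'G_l\cdot C\ge0$. So $D_l$ is nef. Every step had $D_j\cdot R\le0$, so $(X_l,\Delta_l)$ is a weak lc model of $(X,\Delta)$ and $D_l$ is abundant. All lc centers lie in $\rd{\Delta_l}$, so $D_l$ is log abundant. It is semi-ample by Theorem \ref{mmp} (4), and Remark \ref{models} (3) gives a good minimal model.\qedhere
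\end{stepa}
\end{proof}

\begin{prop}\label{horizontal}
Let $g\colon W\to X$ be a resolution and $f\colon W\to Y$ a contraction over $Z$ with $\kappa_\iota(W/Y,g^*D)=\kappa_\sigma(W/Y,g^*D)=0$. If the transform $T$ of some component of $\rd\Delta$ dominates $Y$, then $(X,\Delta)$ has a good minimal model.
\end{prop}

\begin{proof}
Flatten $f$ over a resolution of $Y$, normalize, apply Lemma \ref{rigid} (1), and resolve again. We may thus assume that $T$ is smooth and $g^*D\sim_\R f^*L+N$ with $N$ rigid over $Y$. By Lemma \ref{rigid} (2), $N\le N_\sigma(g^*D)$, so $N$ is disjoint from $T$ by (B2). Hence $f^*L|_T\sim_\R g^*D|_T$, which is semi-ample by (B1). Then $L$ is semi-ample by Remark \ref{real} (2), and Lemma \ref{rigid} (3) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Suppose that $D$ is abundant. Take $f\colon W\to V$ and $g^*D\sim_{\R,Z}f^*A+B$ as in Theorem \ref{fib} (1). Both dimensions of $g^*D$ over $V$ are zero. If the transform of a component of $\rd\Delta$ dominates $V$, use Proposition \ref{horizontal}. Otherwise choose $A$ effective and containing the images of all these transforms, and use Proposition \ref{perturb} with $M=g_*(f^*A+B)$.

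Suppose instead that $D-t\rd\Delta$ is pseudo-effective for no $t>0$. Take $X\dashrightarrow X'\to Y$ from Lemma \ref{acc}, and write $p^*D=q^*D'+F^+-F^-$ on a common resolution $W$. By \eqref{plus} and (S3), $q^*D'-F^-$ is pseudo-effective. Since $D'\sim_{\R,Y}0$, the divisor $F^-$ is vertical over $Y$. So on a very general fiber of $W\to Y$, the divisor $p^*D$ is equivalent to the restriction of the effective $q$-exceptional divisor $F^+$. Both of its dimensions over $Y$ are therefore zero, and Proposition \ref{horizontal} applies.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main}]
Call an lc pair over $Z$ \emph{admissible} if it satisfies the hypotheses of the theorem. Call it \emph{strongly admissible} if, in addition, its log canonical divisor has $\kappa_\sigma\le n$ over $Z$. A dlt blow-up of an admissible pair is admissible, since its lc centers surject onto lc centers. An lc center of an admissible dlt pair is strongly admissible by adjunction. By Theorem \ref{mmp} (1), we may assume that $D$ is pseudo-effective.

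\begin{stepb}\label{compact}
We reduce to projective $X$ and $Z$.

Make $(X,\Delta)$ dlt, and take a log resolution $g\colon W\to X$ that is an isomorphism over the generic points of all lc centers. Write $K_W+\Delta^W=g^*D+E$. Each lc center $T$ of $(W,\Delta^W)$ maps birationally to an lc center $S$. The divisors $(\Delta^W)_T$ and $E|_T$ have no common component, and their difference pushes forward to $\Delta_S\ge0$. So $E|_T$ is exceptional over $S$, and $(W,\Delta^W)$ is admissible.

Compactify $W\to Z$ to a morphism $\overline W\to\overline Z$ of projective varieties, so that $\overline W$ is smooth and the closure of $\Delta^W$ has simple normal crossings together with $\overline W\setminus W$. With this closure as the boundary, every lc center meets $W$, so the new pair is admissible. A good minimal model of it restricts to one over $Z$. By Remark \ref{models} (2), we may replace $(X,\Delta)$ by this pair.
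\end{stepb}

Say that an lc pair $(X,\Delta)$ \emph{lies below} $(X_0,\Delta_0)$ if $X$ and $X_0$ are birational over $Z$ and $a(P,X,\Delta)\ge a(P,X_0,\Delta_0)$ for all $P$. The theorem is the case $(X,\Delta)=(X_0,\Delta_0)$ of the following statement.

\begin{claim*}
Let $(X,\Delta)$ lie below an admissible pair $(X_0,\Delta_0)$, and let $D$ be pseudo-effective. If $D$ is abundant, or if $(X_0,\Delta_0)$ is strongly admissible, then $(X,\Delta)$ has a good minimal model.
\end{claim*}

\begin{stepb}\label{centers}
If $(X,\Delta)$ is dlt and lies below an admissible pair $(X_0,\Delta_0)$, then for each lc center $S$ the pair $(S,\Delta_S)$ lies below a strongly admissible pair.

By repeated adjunction, it is enough to treat a component $S$ of $\rd\Delta$. Then $a(S,X_0,\Delta_0)=0$. After a dlt blow-up of $(X_0,\Delta_0)$, we may assume that $S$ corresponds to a component $S_0$ of $\rd{\Delta_0}$. The pair $(S_0,\Delta_{S_0})$ is strongly admissible, and $(S,\Delta_S)$ lies below it by \eqref{adj}.
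\end{stepb}

\begin{stepb}\label{below}
If a klt pair $(X,\Theta)$ lies below a strongly admissible pair $(X_0,\Delta_0)$, then $K_X+\Theta$ is abundant.

We may assume that $K_X+\Theta$ is pseudo-effective, and then so is $K_{X_0}+\Delta_0$. Take a common log resolution $W$ carrying the Iitaka fibration $W\to V$ of $(X_0,\Delta_0)$. We have $\dim(V/Z)\le n$ and $\Theta^W\le\Delta_0^W$, so
\[
0\le\kappa_\sigma(W/V,K_W+\Theta^W)\le\kappa_\sigma(W/V,K_W+\Delta_0^W)=0.
\]
Now apply Lemma \ref{klt} (2) to $(W,\Theta^W)$.
\end{stepb}

\begin{stepb}
We prove the claim by induction on $\dim X$, the case of a point being trivial.

Pass to a dlt blow-up, and run a $D$-MMP with scaling of an ample divisor. Every pair in it satisfies the hypotheses of the claim. By Step \ref{centers} and the induction hypothesis, Lemma \ref{special} applies. So we may assume (B1) and (B2).

By Theorem \ref{key}, it remains to show that $D$ is abundant when $(X_0,\Delta_0)$ is strongly admissible and $D-t\rd\Delta$ is pseudo-effective for some $t\in(0,1)$. By Step \ref{below}, both $D-t\rd\Delta$ and $D-\frac t2\rd\Delta$ are abundant. In particular $D-t\rd\Delta\sim_{\R,Z}M$ for some $M\ge0$. The effective divisors
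\[
M+t\rd\Delta\sim_{\R,Z}D\qquad\text{and}\qquad M+\tfrac t2\rd\Delta\sim_{\R,Z}D-\tfrac t2\rd\Delta
\]
have the same support. Hence $D$ is abundant, which proves the claim and the theorem.\qedhere
\end{stepb}
\end{proof}

\end{document}
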